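\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{The Sixth Moment of Random Determinants via a Gaussian Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_6(n)=\E(\det A)^6$, where the $n\times n$ matrix $A$ has i.i.d.\ entries with an arbitrary distribution. Beck, Lv and Potechin found the generating function $F_6(t)=\sum_n f_6(n)t^n/n!^2$ by decomposing marked permutation tables and enumerating the resulting shells on a computer. We prove their formula with no enumeration and no computer. We write $F_6(t)$ as a Gaussian expectation over exterior forms in six variables and evaluate it by completing squares and making one linear substitution. This gives a single explicit series, whose first seven Taylor coefficients yield all fifty coefficient functions in their theorem.
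\end{abstract}

\section{Introduction}

Let $A=(X_{ij})_{n\times n}$ have independent entries with a common distribution $\Omega$ whose sixth moment is finite. Write $m_1$ for the mean of $\Omega$ and $\mu_q$ for its central moments. We are interested in the moments and formal power series
\[
f_k(n)=\E(\det A)^k,\qquad F_k(t)=\sum_{n=0}^\infty \frac{f_k(n)}{n!^2}\,t^n .
\]
The formula $F_2(t)=(1+m_1^2t)e^{\mu_2t}$ is classical \cite{Fortet}. The fourth moment is due to Nyquist, Rice and Riordan \cite{NRR} for $m_1=0$ and to Beck \cite{Beck4} in general. For standard normal entries, $F_6(t)$ equals
\[
N(t)=\sum_{n=0}^\infty N_nt^n,\qquad N_n=\frac{(n+1)(n+2)(n+4)!}{48}.
\]
Beck, Lv and Potechin determined $F_6(t)$ for $m_1=0$ in \cite{BLP23} and simplified that argument in \cite{BLP25}. Beck treated $\mu_3=0$ in his thesis \cite{BeckPhD}. The general case was settled in \cite{BLP26}. There, each marked permutation table is split into a shell, a core and a floating component, and a program sums over the shells arising from $246$ placements of the marks. We know of no other proof.

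Our proof uses Gaussian integration in place of tables. It starts from a standard device of mathematical physics: represent the determinants by anticommuting variables and decouple them with auxiliary Gaussian fields (see \cite{BH} and \cite[Appendix A]{CSS}). The closest earlier version is that of Facchi, Mariano, Parisi, Pascazio and Scardicchio \cite{FMPPS}. They study the asymptotics of moments of permanents with symmetrically distributed entries, using one field for each even set of copies of the permanent, weighted by a cumulant. Lemma~\ref{lem:dual} is the anticommuting analogue of their identity, with odd sets included. Our contribution is the exact evaluation of the resulting integral for the sixth moment. No result of \cite{BLP23,BLP25,BLP26} is used.

\subsection{Main result}

By scaling, we assume throughout that $\mu_2=1$. The cumulants of $\Omega$ are then
\[
\kappa_1=m_1,\quad \kappa_2=1,\quad \kappa_3=\mu_3,\quad \kappa_4=\mu_4-3,\quad \kappa_5=\mu_5-10\mu_3,\quad
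\kappa_6=\mu_6-15\mu_4-10\mu_3^2+30 .
\]
Put
\begin{gather*}
x=\frac1{1-\kappa_4t},\qquad y=\frac{\mu_3^2}{1+\mu_3^2t},\qquad u=tx^3,\\
L=5N(u)+uN'(u),\qquad M=N'(u),\qquad R=(M-3L)/u .
\end{gather*}
The following is the main theorem of \cite{BLP26}. We use $L,M,R$ only to shorten its list of coefficients.

\begin{theorem}\label{thm:main}
For every $\Omega$ with $\mu_2=1$,
\begin{equation}\label{eq:Z}
F_6(t)=\sum_{r=0}^6m_1^r(1+\kappa_5m_1t)^{6-r}Z_r(t),
\end{equation}
where, with $\varepsilon=r\bmod 2$,
\[
Z_r(t)=\mu_3^{\varepsilon}(1+\mu_3^2t)^{10-\varepsilon}e^{\kappa_6t}x^{21-2r}
\sum_{j=0}^{2\lfloor r/2\rfloor}y^j\bigl(p_{rj}N(tx^3)+q_{rj}N'(tx^3)\bigr).
\]
Here $p_{rj}$ and $q_{rj}$ are the coefficients of $N(u)$ and $N'(u)$ in $t^{j+\varepsilon}x^{3\lceil r/2\rceil-6}\,T_{rj}$, and
{\small
\begin{align*}
T_{00}&=N(u),\qquad T_{10}=12L,\qquad T_{20}=3x[(x-1)L+uM],\\
T_{21}&=6u[21L+(10-2x)M],\qquad T_{22}=-6u[21L+8M],\\[1ex]
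T_{30}&=4[(21x^2-42x+4)L+(6x^2-4u)M],\\
T_{31}&=16[6(7u+3x-5)L+(19u-6x+10)M],\\
T_{32}&=-32[3(7u-2)L+(11u+2)M],\\[1ex]
T_{40}&=3[(4u-6x^3+3x^2)L+(x^4-7ux^2)M],\\
T_{41}&=12[(u(84x^2-147x+44)+6x^3-18x^2)L+(u(36x^2-50x)-2x^3+6x^2)M],\\
T_{42}&=12[3(42u^2-u(28x^2-105x+108)+24x-20)L\\
&\qquad+(42u^2-u(44x^2-120x+24)-24x+20)M],\\
T_{43}&=-48[3(21u^2+u(14x-38)+4x-4)L+(21u^2+u(10x+14)-4x+4)M],\\
T_{44}&=168u[3(3u-4)L+(3u+4)M],\\[1ex]
T_{50}&=12[-(21x^3-43x^2+4x)L+(u(12x+4)+2x^4-10x^3-4x^2)M+x^4R],\\
T_{51}&=48[3(u(42x^2-70x+28)+7x^3-31x^2+18x)L\\
&\qquad+(u(42x^2-89x+20)+5x^3+19x^2-18x)M-2x^2(x-1)R],\\
T_{52}&=-48[3(u(42x^2-126x+98)-21x^2+4x+8)L\\
&\qquad+(u(42x^2-174x+70)+45x^2-52x+16)M-4(x-1)^2R],\\
T_{53}&=-1344[3(u(2x-4)+x-1)L+(u(4x-2)-x+1)M],\\
T_{54}&=-2016u[3L-M],\\[1ex]
T_{60}&=(u(84x^2-204x+\tfrac{256}5)+45x^4-3x^3)L\\
&\qquad-(\tfrac{256}5u^2-u(47x^3+36x^2)+5x^6+3x^5+12x^4)M+x^6R,\\
T_{61}&=2[-(u(504x^3-777x^2-192x+184)+243x^4-108x^3-72x^2)L\\
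&\qquad+(220u^2-u(418x^3-150x^2-24x-24)+36x^5+45x^4-36x^3-24x^2)M\\
&\qquad-6x^4(x-1)R],\\
T_{62}&=2[3(u^2(2520x^2-4284x+1792)+u(840x^3-2919x^2+1944x-224)\\
&\qquad\qquad+105x^4+216x^3-504x^2+216x)L\\
&\qquad+(u^2(2520x^2-4284x+956)+u(1608x^3-456x^2-864x+272)\\
&\qquad\qquad-249x^4+72x^3+360x^2-216x)M+24x^2(x-1)^2R],\\
T_{63}&=-16[3(u^2(630x^2-1449x+763)+u(84x^3-525x^2+408x-48)\\
&\qquad\qquad+59x^3-93x^2+36x-2)L\\
&\qquad+(u^2(630x^2-1449x+533)+u(174x^3+255x^2-480x+132)\\
&\qquad\qquad-83x^3+165x^2-108x+26)M+4(x-1)^3R],\\
T_{64}&=56[3(u^2(90x^2-369x+274)-u(51x^2-12x-20)+12(x-1)^2)L\\
&\qquad+(u^2(90x^2-369x+182)+u(123x^2-156x+52)-12(x-1)^2)M],\\
T_{65}&=336u[3(u(18x-25)+6x-6)L+(u(18x-11)-6x+6)M],\\
T_{66}&=1680u^2[3L-M].
\end{align*}}
\end{theorem}

We will show that this whole list is the Taylor expansion of one function. To state it, let
\begin{gather}
Y=ty,\qquad c=\frac{\mu_3t}{1+\mu_3^2t},\qquad\text{so that}\quad c^2=tY(1-Y),\notag\\
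\begin{gathered}
a=x-2Y,\qquad h=6Y-2,\qquad g=4xY-4Y^2-x,\\
b=-2+8Y-12Y^2,\qquad d=16-100Y+240Y^2-240Y^3 .
\end{gathered}\label{eq:par}
\end{gather}
For a variable $s$ with $s^7=0$, let
\[
\sigma=cxs,\quad \tau=\frac{s^2}x,\quad \hat a=a+h\sigma,\quad
\Delta=\frac{1-2\sigma}{(1-\sigma)^4},\quad \lambda=\frac{1-\sigma}{(1-2\sigma)^2},\quad S=\frac\tau\lambda .
\]
We call a symbol $z$, with conjugate $\bar z$, \emph{Gaussian with variance $\kappa$} if $\E z^i\bar z^j$ equals $i!\,\kappa^i$ for $i=j$ and $0$ otherwise. This is a formal rule, so $\kappa$ need not be a positive number.

\begin{theorem}\label{thm:closed}
Let $\alpha=\lambda\hat a+z$ and $\bar\alpha=\lambda\hat a+\bar z$, where $z$ is Gaussian with variance $2c^2x^3\lambda^2/(1-\sigma)$. Define
\begin{align*}
J_n=e^{S|\alpha|^2/2}\biggl(1+\frac{nS|\alpha|^2}{10}&+\frac{nS^2\,|(n+2)\alpha^2+b|^2}{120(n+2)}\\
&+\frac{nS^3\,|(n+2)(n+4)\alpha^3+3(n+4)b\alpha+d|^2}{720(n+2)(n+4)}\biggr)
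\end{align*}
and
\[
H(s)=e^{\tau(3g+h^2\sigma)/6}\sum_{n=0}^\infty N_nu^n\Delta^{n+5}\,\E_\alpha J_n .
\]
Then \eqref{eq:Z} holds with $Z_r(t)=e^{\kappa_6t}(1+\mu_3^2t)^{10}x^{15}\binom6rH^{(r)}(0)$.
\end{theorem}

Theorem~\ref{thm:closed} is proved in Sections~\ref{sec:forms}--\ref{sec:gf}. In Section~\ref{sec:expand} we expand $H$ and obtain Theorem~\ref{thm:main}.

\subsection{Examples and validations}

Since $H(0)=N(u)$, the case $m_1=0$ reads $F_6(t)=e^{\kappa_6t}(1+\mu_3^2t)^{10}x^{15}N(tx^3)$, which is the result of \cite{BLP23}. Only $\Delta^{n+5}$ contributes at first order in $s$. Hence $H'(0)=2cxL$, which gives $p_{10}=60t/x^3$ and $q_{10}=12t^2$.

Any entry of our list takes the form printed in \cite{BLP26} once we insert the definitions of $L,M,R$ and $u=tx^3$. For instance, $T_{43}$ and $T_{66}$ give
\begin{align*}
p_{43}&=-720t^3(21t^2x^6+14tx^4-38tx^3+4x-4),\\
q_{43}&=-48t^3(63t^3x^9+42t^2x^7-93t^2x^6+22tx^4+2tx^3-4x+4),\\
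p_{66}&=25200t^8x^9,\qquad q_{66}=1680t^8x^9(3tx^3-1).
\end{align*}
We carried out the expansion and this comparison by hand. All $25$ pairs $(p_{rj},q_{rj})$ agree with those of \cite{BLP26}.

\subsection{Gaussian forms}\label{sec:forms}

We compute with power series in $\sqrt t$ whose coefficients are polynomials in even (commuting) and odd (anticommuting) generators. Every generator $z$ has a partner $\bar z$ of the same parity. The bar extends to the involution which fixes scalars and reverses products. An odd generator is called Gaussian under the same rule as above, with $i,j\le1$. Distinct Gaussian generators are averaged independently. If $\xi,\xi'$ have the parity of $z$ and do not involve $z,\bar z$, then expanding the exponential gives
\begin{equation}\label{eq:HS}
\E\exp(z\xi+\xi'\bar z)=\exp(\kappa\,\xi\xi').
\end{equation}

\begin{definition}
Let $\psi_1,\dots,\psi_6$ be odd. For $B\subseteq[6]$, let $\psi^B$ be the product of the $\psi_i$ with $i\in B$, in increasing order. A \emph{form} is an even element $\varphi=\sum_B\varphi_B\psi^B$ whose coefficients are free of $\psi,\bar\psi$. It is a \emph{$k$-form} if only sets of size $k$ occur. We write
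\[
[\varphi]=\varphi_{[6]},\qquad(\varphi,\chi)=\sum_B\varphi_B\overline{\chi_B},\qquad|\varphi|^2=(\varphi,\varphi).
\]
\end{definition}

Forms are even, so they commute with everything. For each nonempty $B\subseteq[6]$, let $z_B$ be Gaussian with variance $\kappa_{|B|}$ and with the parity of $|B|$. Put
\[
z_k=\sum_{|B|=k}z_B\psi^B,\qquad P=[e^{z_1+\dots+z_6}].
\]

\begin{lemma}\label{lem:dual}
We have $f_6(n)=\E|P^n|^2$, and hence $F_6(t)=\E\,|e^{\sqrt tP}|^2$.
\end{lemma}

\begin{proof}
Take $n$ copies $(\psi_{i1},\dots,\psi_{i6})$ of the odd generators, and let $\omega_{ij}=\sum_{k=1}^6\psi_{ik}\bar\psi_{jk}$. By the Leibniz formula, $\det A$ is the coefficient of $\prod_i\psi_{ik}\bar\psi_{ik}$ in $\exp\sum_{i,j}X_{ij}\psi_{ik}\bar\psi_{jk}$ for each $k$. So $(\det A)^6$ is the coefficient of
\[
\prod_{i,k}\psi_{ik}\bar\psi_{ik}=\prod_i\psi_i^{[6]}\,\overline{\psi_i^{[6]}}
\]
in $\exp\sum_{i,j}X_{ij}\omega_{ij}$. Since $\omega_{ij}^k/k!=\sum_{|B|=k}\psi_i^B\overline{\psi_j^B}$, the definition of cumulants and \eqref{eq:HS} give
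\[
\E\exp\sum_{i,j}X_{ij}\omega_{ij}
=\exp\sum_{B\ne\emptyset}\kappa_{|B|}\sum_{i,j}\psi_i^B\overline{\psi_j^B}
=\E\prod_i e^{\sum_Bz_B\psi_i^B}\;\overline{e^{\sum_Bz_B\psi_i^B}} .
\]
The required coefficient on the right is $\E P^n\bar P^n$. If $z_B$ has weight $|B|$, then $P$ is homogeneous of weight $6$. Thus $\E P^n\bar P^{n'}=0$ for $n\ne n'$, and the second claim follows.
\end{proof}

The mean of $\Omega$ enters only through $z_1$, which we average last. Write
\[
z_1=\ell=\sum_i\theta_i\psi_i,\qquad \ell_k=\frac{\ell^k}{k!},\qquad s=|\ell|^2=\sum_i\theta_i\bar\theta_i .
\]
Then $s^7=0$ and $\E_\theta\,s^k/k!=\binom6km_1^k$, so the binomial theorem gives
\begin{equation}\label{eq:theta}
\E_\theta\Bigl(e^{\kappa_5ts}\,\frac{s^r}{r!}\Bigr)=\binom6rm_1^r(1+\kappa_5m_1t)^{6-r}.
\end{equation}

Let $\iota$ be the even derivation which sends $\psi_i$ to $\bar\theta_i$ and kills the other generators. Then $\iota\ell=s$ and $(\ell\varphi,\chi)=(\varphi,\iota\chi)$. Indeed, for $\varphi=\varphi_0\psi^B$ and $\chi=\chi_0\psi_i\psi^B$ with $i\notin B$, both sides equal $\varphi_0\theta_i\bar\chi_0$, and both vanish on all other pairs of monomials. It follows that, for a $2$-form $W$,
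\begin{equation}\label{eq:norms}
|\ell_k|^2=\frac{s^k}{k!},\qquad(W\ell,\ell_3)=s\,(W,\ell_2),\qquad|W\ell|^2=s|W|^2+|\iota W|^2 .
\end{equation}

Since $\kappa_2=1$, averaging over $z_2$ is ordinary integration against $e^{-|W|^2}dW$, where $dW$ is Lebesgue measure on $\mathbb C^{15}$ divided by $\pi^{15}$. Each of our integrands is $e^{-|W|^2}$ times a series in $\sqrt t$ with polynomial coefficients, and is integrated term by term. We use two standard rules. First, $W$ may be translated by a multiple of $\ell_2$. Such a shift is nilpotent, so by Taylor's formula it adds only derivatives to the integrand. Second, for a linear map $C$ on $2$-forms with even entries and $C\equiv I \pmod t$,
\begin{equation}\label{eq:wick}
\int e^{-(CW,W)}\Phi(W,\bar W)\,dW=\frac1{\det C}\int e^{-|W|^2}\Phi(C^{-1}W,\bar W)\,dW .
\end{equation}
For polynomial $\Phi$ and a complex matrix $C$ near $I$, this is Wick's formula for a complex Gaussian vector with covariance $C^{-1}$. It is therefore an identity of Taylor series in $C-I$, and so it holds formally too.

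\section{Reduction to a Single Two-Form}

The polynomial $P$ is linear in $z_4,z_5,z_6$ and quadratic in $z_3$, so these four forms can be averaged directly.

\begin{lemma}\label{lem:reduce}
We have
\[
F_6(t)=e^{\kappa_6t}(1+\mu_3^2t)^{10}\;\E_\theta\Bigl(e^{\kappa_5ts}\int e^{\Gamma(W)}\,|e^{\sqrt t\,Q(W)}|^2\,dW\Bigr),
\]
where
\begin{align*}
Q(W)&=[W^3/6+bW\ell_4+d\ell_6],\\
\Gamma(W)&=-|W+(2Y-1)\ell_2|^2+\kappa_4t\,|W+2Y\ell_2|^2+c\,|W\ell+h\ell_3|^2 .
\end{align*}
\end{lemma}

\begin{proof}
Let $w=z_2+\ell_2$ and $v=w\ell-2\ell_3$. From
$e^{z_1+z_2}=e^w(1+\ell-2\ell_3-2\ell_4+6\ell_5+16\ell_6)$ we get
\[
P=[z_6+z_5\ell+z_4w]+[z_3^2/2+z_3v]+[w^3/6-2w\ell_4+16\ell_6].
\]
By \eqref{eq:HS}, the first bracket contributes the factor $\exp(\kappa_6t+\kappa_5ts+\kappa_4t|w|^2)$.

The second bracket is a sum over the ten pairs of complementary triples $B,B'$. Order each pair so that $\psi^B\psi^{B'}=-\psi^{[6]}$. Its term is then $z_Bz_{B'}+z_Bv_{B'}+v_Bz_{B'}$, in which all four symbols are odd. The exponential of $\sqrt t$ times this term is
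\[
1+\sqrt t\,(z_Bv_{B'}+v_Bz_{B'})+\sqrt t\,z_Bz_{B'}(1-\sqrt t\,v_Bv_{B'}).
\]
Multiplying by the conjugate and averaging over $z_B,z_{B'}$ gives
\begin{multline*}
1+\mu_3t\,(v_B\bar v_B+v_{B'}\bar v_{B'})+\mu_3^2t\,|1-\sqrt t\,v_Bv_{B'}|^2\\
=(1+\mu_3^2t)\;e^{c(v_B\bar v_B+v_{B'}\bar v_{B'})}\;|e^{-\sqrt t\,Yv_Bv_{B'}}|^2 ,
\end{multline*}
where the terms of degree four agree because $c^2+tY^2=tY$. The ten pairs together contribute $(1+\mu_3^2t)^{10}e^{c|v|^2}|e^{-\sqrt t\,Y[v^2/2]}|^2$.

Finally, translate by putting $w=W+2Y\ell_2$. Then $z_2=W+(2Y-1)\ell_2$, $v=W\ell+h\ell_3$, and
\begin{align*}
w^3/6-2w\ell_4+16\ell_6&=W^3/6+YW^2\ell_2+(12Y^2-2)W\ell_4+(120Y^3-60Y+16)\ell_6,\\
v^2/2&=W^2\ell_2+4hW\ell_4+10h^2\ell_6 .
\end{align*}
The first line minus $Y$ times the second is $W^3/6+bW\ell_4+d\ell_6$.
\end{proof}

\section{Generating Function for the Sixth Moment}\label{sec:gf}

We first integrate powers of $Q$ against the standard weight $e^{-|W|^2}$. We then turn $e^{\Gamma(W)}$ into that weight by a linear substitution in $\psi$.

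\subsection{Powers of the Pfaffian}

For $0\le k\le3$, let $\Pi_k=\Pi_k(W)=[e^W\ell_{2k}]$. It has degree $3-k$ in $W$ and degree $2k$ in $\theta$, and $\Pi_0=\Pf W$.

\begin{lemma}\label{lem:pf}
For $n\ge1$ we have $Q(W+\alpha\ell_2)^n=\sum_{k=0}^3\beta_k\,\Pi_0^{n-1}\Pi_k$, where
\[
\beta_0=1,\quad\beta_1=n\alpha,\quad\beta_2=n\bigl((n+2)\alpha^2+b\bigr),\quad
\beta_3=n\bigl((n+2)(n+4)\alpha^3+3(n+4)b\alpha+d\bigr).
\]
Moreover,
\begin{equation}\label{eq:pfnorm}
\int e^{-|W|^2}|\Pi_0^{n-1}\Pi_k|^2\,dW=n!^2N_n\binom3k\frac{(6-2k)!}{6!}\,\frac{s^{2k}}{\prod_{i=0}^{k-1}(n+2i)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $q=\Pi_1/\Pi_0$. We claim that $\Pi_k=\Pi_0q^k/k!$, that is, $[e^{W+\ell}]=\Pi_0e^q$. This rational identity is invariant under linear changes of the $\psi_i$, so it suffices to check it for $W=\psi_1\psi_2+\psi_3\psi_4+\psi_5\psi_6$. In that case both sides equal $(1+\theta_2\theta_1)(1+\theta_4\theta_3)(1+\theta_6\theta_5)$. Consequently,
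\[
Q(W+\alpha\ell_2)=\Pi_0\Bigl(1+\alpha q+(3\alpha^2+b)\frac{q^2}2+(15\alpha^3+15b\alpha+d)\frac{q^3}6\Bigr).
\]
Taking the $n$-th power and using $q^4=0$ gives the $\beta_k$.

For $|B|=2k$, the coefficient of $\prod_{i\in B}\theta_i$ in $\Pi_0^{n-1}\Pi_k$ is $\pm(\Pf W)^{n-1}\Pf W_{[6]\setminus B}$. In each of its monomials, the index $i$ occurs $n-1$ times if $i\in B$ and $n$ times otherwise. These coefficients are therefore orthogonal for different $B$. By symmetry, their squared norm is a number $c_{n,k}$ depending only on $n$ and $k$. So the left side of \eqref{eq:pfnorm} is $c_{n,k}s^{2k}/(2k)!$.

To find $c_{n,k}$, take $\Omega=\mathsf N(m,1)$. Then $z_3,\dots,z_6$ have variance $0$, so we may take $P=\Pi_0e^q$ with $W=z_2$. Lemma~\ref{lem:dual} gives
\[
f_6(n)=\sum_k\binom6{2k}(nm)^{2k}c_{n,k}.
\]
On the other hand, multiply $A$ on the left by an orthogonal matrix with constant first row. The first row of the product has a mean of length $n|m|$, and the other rows are centered. By Gram--Schmidt, $(\det A)^2$ is a product of independent variables $\chi_1^2,\dots,\chi_{n-1}^2$ and a noncentral $\chi_n^2$ with parameter $(nm)^2$ (this is classical, cf.\ \cite{Anderson}). The third moment of $\chi_j^2$ is $j(j+2)(j+4)$, and that of the last factor is $\sum_k\binom3k(nm)^{2k}\prod_{i=k}^2(n+2i)$. Hence
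\[
f_6(n)=n!^2N_n\sum_k\binom3k\frac{(nm)^{2k}}{\prod_{i=0}^{k-1}(n+2i)} .
\]
Comparing the coefficients of $m^{2k}$ proves \eqref{eq:pfnorm}.
\end{proof}

\subsection{The generating function $F_6(t)$}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
Let $\zeta=(W,\ell_2)=\sum_{i<j}W_{ij}\bar\theta_i\bar\theta_j$. By \eqref{eq:norms},
\begin{equation}\label{eq:Gamma}
\Gamma(W)=-\frac{1-\sigma}x|W|^2+c\,|\iota W|^2+\frac{\hat a}x(\zeta+\bar\zeta)+\frac\tau6(3g+h^2\sigma).
\end{equation}

\emph{Step 1: the substitution.}
Put $\gamma=-cx/(1-\sigma)$ and $\rho=1+\gamma s=(1-2\sigma)/(1-\sigma)$. Let $G$ be the algebra automorphism which sends $\psi_i$ to $\psi_i+\gamma\bar\theta_i\ell$ and fixes the other generators. Then $G\ell=\rho\ell$.

The matrix of $G$ on the $\psi_i$ is $I+\gamma K$, where $K_{ij}=\bar\theta_i\theta_j$. Since $K^2=sK$ and $\operatorname{tr}K=-s$, its determinant is $\exp\operatorname{tr}\log(I+\gamma K)=\rho^{-1}$. Thus $[G\varphi]=[\varphi]/\rho$ for every form $\varphi$, and $G$ has determinant $\rho^{-5}$ on $2$-forms.

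Define $C=\frac{1-\sigma}xG$ on $2$-forms. The facts above give
\begin{equation}\label{eq:C}
C\ell_2=\frac{\ell_2}{x\lambda},\qquad\det C=(x^3\Delta)^{-5},\qquad
\Pi_k(C^{-1}W)=\rho^{1+2k}\Bigl(\frac x{1-\sigma}\Bigr)^{3-k}\Pi_k(W)=\frac{x^3\Delta}{(x\lambda)^k}\,\Pi_k(W).
\end{equation}
Also $GW=W+\gamma\ell\,\iota W+2\gamma^2\zeta\ell_2$. Hence $C$ is self-adjoint, and
\[
(CW,W)=\frac{1-\sigma}x|W|^2-c\,|\iota W|^2+\frac{2c^2x}{1-\sigma}\,\zeta\bar\zeta .
\]

\emph{Step 2: completing the square.}
By \eqref{eq:HS} and the definition of $\alpha$,
\[
\exp\Bigl(\frac{\hat a}x(\zeta+\bar\zeta)+\frac{2c^2x}{1-\sigma}\zeta\bar\zeta\Bigr)=\E_\alpha\exp\frac{\bar\alpha\zeta+\alpha\bar\zeta}{x\lambda}.
\]
Combining this with \eqref{eq:Gamma} and $C\ell_2=\ell_2/(x\lambda)$, we obtain
\[
e^{\Gamma(W)}=e^{\tau(3g+h^2\sigma)/6}\;\E_\alpha\exp\Bigl(\frac{S|\alpha|^2}2-\bigl(C(W-\alpha\ell_2),\,W-\alpha\ell_2\bigr)\Bigr).
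\]
Translate $W$ by $\alpha\ell_2$ and apply \eqref{eq:wick}. The integral in Lemma~\ref{lem:reduce} becomes
\begin{equation}\label{eq:last}
x^{15}\Delta^5e^{\tau(3g+h^2\sigma)/6}\;\E_\alpha\Bigl(e^{S|\alpha|^2/2}\int e^{-|W|^2}\,e^{\sqrt t\,Q(C^{-1}W+\alpha\ell_2)}\;\overline{e^{\sqrt t\,Q(W+\alpha\ell_2)}}\,dW\Bigr).
\end{equation}

\emph{Step 3: integration.}
Expand the last two exponentials by Lemma~\ref{lem:pf}, with indices $(n,k)$ and $(n',k')$. For $n=0$ there is only the term $1$, to which we assign $k=0$. A term with $k\ne k'$ has different degrees in $\theta$ and $\bar\theta$. All other factors depend on $\theta,\bar\theta$ only through $s$, so $\E_\theta$ kills such a term and we discard it. A term with $k=k'$ and $n\ne n'$ has different degrees in $W$ and $\bar W$, so its integral is $0$.

By \eqref{eq:C} and \eqref{eq:pfnorm}, the remaining terms of the integral add up to
\[
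1+\sum_{n\ge1}N_n(u\Delta)^n\sum_{k=0}^3\binom3k\frac{(6-2k)!}{6!}\,\frac{S^k|\beta_k|^2}{\prod_{i=0}^{k-1}(n+2i)}
=e^{-S|\alpha|^2/2}\sum_{n\ge0}N_n(u\Delta)^nJ_n .
\]
So \eqref{eq:last} may be replaced by $x^{15}H(s)$. The theorem now follows from Lemma~\ref{lem:reduce} and \eqref{eq:theta}.
\end{proof}

\section{Details of the Expansion}\label{sec:expand}

It remains to expand $H$ modulo $s^7$. Note that $\sigma$ has order one in $s$ and $\tau$ has order two. The intermediate polynomials are recorded in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: averaging over $\alpha$.}
Let $\nu=n+5$, $\nu_2=\nu(\nu-2)$ and $\nu_3=\nu(\nu-2)(\nu-4)$. Multiplying out the definition of $J_n$ gives
\[
J_n=1+\frac{S\nu|\alpha|^2}{10}+\frac{S^2}{120}\Bigl(\nu_2|\alpha|^4+nb(\alpha^2+\bar\alpha^2)+\frac{nb^2}{n+2}\Bigr)+\frac{S^3}{720}\bigl(\nu_3|\alpha|^6+V(\alpha)\bigr),
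\]
where
\begin{align*}
V(\alpha)={}&3n\nu b|\alpha|^2(\alpha^2+\bar\alpha^2)+nd(\alpha^3+\bar\alpha^3)\\
&+\frac{3n}{n+2}\bigl((3n+13)b^2|\alpha|^2+bd(\alpha+\bar\alpha)\bigr)+\frac{nd^2}{(n+2)(n+4)} .
\end{align*}
The variance $\kappa$ of $\alpha$ satisfies $S\kappa=2\eta$ with $\eta=\sigma^2/(1-2\sigma)^2$, and
$\E\alpha^i\bar\alpha^j=\sum_k\binom ik\binom jkk!\,\kappa^k(\lambda\hat a)^{i+j-2k}$. Hence
\begin{equation}\label{eq:UV}
\Delta^\nu\,\E_\alpha J_n=\sum_{j=0}^3U_j\,(\tau\hat a^2)^j+\frac{\tau^2}{120}\bigl(2b\hat a^2V_1+b^2V_2\bigr)+\frac{\tau^3}{720}V(a),
\end{equation}
where
\begin{align*}
U_0&=\Delta^\nu\Bigl(1+\frac\nu5\eta+\frac{\nu_2}{15}\eta^2+\frac{\nu_3}{15}\eta^3\Bigr),&
U_1&=\Delta^\nu\lambda\Bigl(\frac\nu{10}+\frac{\nu_2}{15}\eta+\frac{\nu_3}{10}\eta^2\Bigr),\\
U_2&=\Delta^\nu\lambda^2\Bigl(\frac{\nu_2}{120}+\frac{\nu_3}{40}\eta\Bigr),&
U_3&=\frac{\nu_3}{720},\\
V_1&=n\Delta^\nu(1+3\nu\eta),&
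V_2&=\frac{n\Delta^\nu}{n+2}\bigl(\lambda^{-2}+(3n+13)\eta\bigr).
\end{align*}
Their expansions in $\sigma$ are listed in Appendix~\ref{app:U}.

\emph{Step 2: summing over $n$.}
Write $\av{\varphi(n)}=\sum_nN_nu^n\varphi(n)$. The relation $(n+1)N_{n+1}=\nu_2N_n$ says that
\[
\av{n\,\varphi(n-1)}=u\av{\nu_2\,\varphi(n)}.
\]
Clearly $\av1=N(u)$, $\av n=uM$ and $\av\nu=L$. Taking $\varphi=1/(n+3)$ and $\varphi=1/\nu_2$ gives
\[
\Bigl\langle\frac n{n+2}\Bigr\rangle=uL,\qquad\Bigl\langle\frac n{(n+2)(n+4)}\Bigr\rangle=uN(u).
\]
Taking $\varphi=\nu^j$ gives $u\av{\nu^{j+2}-2\nu^{j+1}}=\av{(\nu-5)(\nu-1)^j}$. From here on we simplify with $5N(u)=L-uM$ and $uR=M-3L$. The cases $j=0,\dots,4$ yield in turn
\begin{equation}\label{eq:mom}
\begin{aligned}
\av{\nu^2}&=2L+M,\\
\av{\nu^3}&=4L+M+R,\\
u\av{\nu^4}&=(8u-6)L+(3u-4)M+R,\\
u^2\av{\nu^5}&=(16u^2-15u+12)L+(5u^2+5u-10)M+R,\\
u^3\av{\nu^6}&=(32u^3-30u^2-15u+33)L+(11u^3-20u^2+47u-17)M+R .
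\end{aligned}
\end{equation}
These formulas sum every term of \eqref{eq:UV}. The results are in Appendix~\ref{app:av}.

\emph{Step 3: collecting terms.}
Let $\delta=Y(1-Y)$, so that $\sigma^2=u\delta\tau$. To obtain $H$, we multiply the sum from Step 2 by
\[
e^{\tau(3g+h^2\sigma)/6}=1+\frac g2\tau+\frac{h^2}6\sigma\tau+\frac{g^2}8\tau^2+\frac{gh^2}{12}\sigma\tau^2+\Bigl(\frac{g^3}{48}+\frac{u\delta h^4}{72}\Bigr)\tau^3 .
\]
The product is
\[
H(s)=\sum_{r=0}^6\frac{(6-r)!}{6!}\,T_r\,\sigma^{\varepsilon}\tau^{\lfloor r/2\rfloor},
\]
with $T_0,\dots,T_6$ as in Appendix~\ref{app:T}. Inserting \eqref{eq:par} and $\delta=Y-Y^2$ there, and collecting powers of $Y$, gives $T_r=\sum_jT_{rj}Y^j$ with the $T_{rj}$ of Theorem~\ref{thm:main}. For example, since $a^2+g=x(x-1)$,
\[
T_2=\bigl(3x(x-1)+126u(Y-Y^2)\bigr)L+u\bigl(3x+(60-12x)Y-48Y^2\bigr)M .
\]
By Theorem~\ref{thm:closed},
\[
Z_r(t)=e^{\kappa_6t}(1+\mu_3^2t)^{10}\,x^{15-\lfloor r/2\rfloor}(cx)^\varepsilon\sum_jT_{rj}\,(ty)^j .
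\]
This is the stated formula, because $c=\mu_3t/(1+\mu_3^2t)$ and
$15-\lfloor r/2\rfloor+\varepsilon=(21-2r)+(3\lceil r/2\rceil-6)$.
\end{proof}

Since $N$ is D-finite and $x,y,u$ are rational in $t$, the formula also shows that $F_6(t)$ is D-finite.

\appendix
\section{Explicit Coefficients}\label{app}

\subsection{Expansions in $\sigma$}\label{app:U}

We use
\begin{gather*}
\log\Delta=2\sigma-\tfrac43\sigma^3-3\sigma^4-\tfrac{28}5\sigma^5-10\sigma^6,\qquad
\lambda=1+3\sigma+8\sigma^2+20\sigma^3+48\sigma^4+\cdots,\\
\eta=\sigma^2+4\sigma^3+12\sigma^4+32\sigma^5+80\sigma^6 .
\end{gather*}
To the orders needed in \eqref{eq:UV},
{\small
\begin{align*}
U_0&=1+2\nu\sigma+\tfrac\nu5(10\nu+1)\sigma^2+\tfrac\nu{15}(20\nu^2+6\nu-8)\sigma^3+\tfrac\nu{15}(10\nu^3+6\nu^2-15\nu-11)\sigma^4\\
&\quad+\tfrac\nu{15}(4\nu^4+4\nu^3-14\nu^2-18\nu-4)\sigma^5+\tfrac\nu{45}(4\nu^5+6\nu^4-26\nu^3-39\nu^2+43\nu+54)\sigma^6,\\
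U_1&=\tfrac\nu{30}\bigl[3+(6\nu+9)\sigma+(6\nu^2+20\nu+20)\sigma^2+(4\nu^3+22\nu^2+50\nu+32)\sigma^3\\
&\qquad\quad+(2\nu^4+16\nu^3+63\nu^2+89\nu+40)\sigma^4\bigr],\\
U_2&=\tfrac{\nu_2}{120}\bigl[1+(2\nu+6)\sigma+(2\nu^2+15\nu+13)\sigma^2\bigr],\\
V_1&=n\bigl[1+2\nu\sigma+\nu(2\nu+3)\sigma^2\bigr],\qquad
V_2=\tfrac n{n+2}+2n\sigma+n(2\nu-3)\sigma^2 .
\end{align*}}

\subsection{Sums over $n$}\label{app:av}

Write $D=\delta\tau$, so that $\sigma^2=uD$. Applying \eqref{eq:mom} and the formulas preceding it, we get
{\small
\begin{align*}
\av{U_0}&=N(u)+2L\sigma+\tfrac u5(21L+10M)D+\tfrac u{15}(84L+26M+20R)\sigma D\\
&\quad+\tfrac u{15}\bigl((63u-78)L+(21u-34)M+10R\bigr)D^2\\
&\quad+\tfrac1{15}\bigl((36-42u)L-(10u+36)M+4R\bigr)\sigma D^2\\
&\quad+\tfrac1{45}\bigl((63u^2+90u+114)L+(15u^2+102u-62)M+4R\bigr)D^3,\\
30\av{U_1}&=3L+(21L+6M)\sigma+u(84L+26M+6R)D\\
&\quad+\bigl((252u-90)L+(84u+6)M+4R\bigr)\sigma D\\
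&\quad+\bigl((630u^2-315u-24)L+(210u^2+9u-4)M+2R\bigr)D^2,\\
120\av{U_2}&=M+(4M+2R)\sigma+(3M-45L+2R)D,\qquad720\av{U_3}=R-5M,\\
\av{V_1}&=u\bigl[M+2R\sigma+(2R-21L-5M)D\bigr],\qquad
\av{V_2}=u\bigl[L+2M\sigma+u(2R-3M)D\bigr],\\
\av{V(a)}&=u\bigl[6ba^4R+2da^3M+b^2a^2(21L+9M)+6bdaL+d^2N(u)\bigr].
\end{align*}}

\subsection{The coefficients of $H$}\label{app:T}

{\small
\begin{align*}
T_0&=N(u),\qquad T_1=12L,\qquad T_2=(126u\delta+3a^2+3g)L+u(60\delta-3g)M,\\[1ex]
T_3&=16\delta\bigl[(42u-30)L+(13u+10)M\bigr]+4(21a^2+6ah+h^2+30g)L+4(6a^2-uh^2)M,\\[1ex]
T_4&=24\delta^2\bigl[(63u^2-78u-30)L+(21u^2-34u+10)M\bigr]\\
&\quad+12\delta\bigl[(u(84a^2+42ah+13h^2+63g)-18a^2)L+(u(26a^2+12ah+30g)+6a^2)M\bigr]\\
&\quad+3\bigl[(ub^2+6ga^2+3g^2)L+(a^4+2uba^2-3ug^2)M\bigr],\\[1ex]
T_5&=96\delta^2\bigl[(18-21u)L-(5u+18)M+2R\bigr]\\
&\quad+48\delta\bigl[(21u(6a^2+4ah+h^2+2g)-45a^2-18ah-30g)L\\
&\qquad\qquad+(u(42a^2+26ah+8h^2+13g)+3a^2+6ah+10g)M+2a^2R\bigr]\\
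&\quad+12\bigl[(21ga^2+6gah+gh^2+15g^2+a^2h^2-6ba^2)L\\
&\qquad\qquad+(u(2bah+b^2-gh^2)+2a^2(a^2+ah+b+3g))M+a^4R\bigr],\\[1ex]
T_6&=16\delta^3\bigl[(63u^2+90u+114)L+(15u^2+102u-62)M\bigr]\\
&\quad+24\delta^2\bigl[7u^2(90a^2+72ah+16h^2+9g)-u(315a^2+180ah+38h^2+78g)\\
&\qquad\qquad-6(4a^2+4ah+5g)\bigr]L\\
&\quad+8\delta^2\bigl[u^2(630a^2+504ah+104h^2+63g)+u(27a^2+36ah+38h^2-102g)\\
&\qquad\qquad+6(4ah+5g-2a^2)\bigr]M\\
&\quad+2\delta\bigl[u(504ga^2+252gah+78gh^2+189g^2+42a^2h^2+12ah^3+h^4\\
&\qquad\qquad-126ba^2-72bah-18b^2)-9a^2(15a^2+8ah+4b+12g)\bigr]L\\
&\quad+2\delta\bigl[6u(8a^3h+5a^2h^2+26ga^2+12gah+15g^2-5ba^2+4bah+b^2)\\
&\qquad\qquad-u^2(h^2-3b)^2+3a^2(3a^2+8ah+4b+12g)\bigr]M\\
&\quad+\bigl[u(21b^2a^2+6bda+3gb^2+\tfrac15d^2)-18ba^4+9g^2a^2+3g^3\bigr]L\\
&\quad+\bigl[u(2da^3+9b^2a^2+6gba^2-3g^3)-\tfrac15u^2d^2+a^4(6b+3g-5a^2)\bigr]M\\
&\quad+(a^2+4\delta)^3R .
\end{align*}}

\begin{thebibliography}{99}

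\bibitem{Anderson} T. W. Anderson, The non-central Wishart distribution and certain problems of multivariate statistics, \emph{Ann. Math. Statist.} 17 (1946), 409--431.

\bibitem{Beck4} D. Beck, On the fourth moment of a random determinant, arXiv:2207.09311.

\bibitem{BeckPhD} D. Beck, PhD thesis, Charles University, Chapter 2 (as cited in \cite{BLP26}).

\bibitem{BLP23} D. Beck, Z. Lv and A. Potechin, The sixth moment of random determinants, \emph{J. Integer Seq.} 26 (2023), Article 23.6.3.

\bibitem{BLP25} D. Beck, Z. Lv and A. Potechin, Analysing the moments of the determinant of a random matrix via analytic combinatorics of permutation tables, arXiv:2507.03651.

\bibitem{BLP26} D. Beck, Z. Lv and A. Potechin, The sixth moment of random determinants for arbitrarily distributed random entries, arXiv:2607.26857.

\bibitem{BH} E. Br\'ezin and S. Hikami, Characteristic polynomials of random matrices, \emph{Comm. Math. Phys.} 214 (2000), 111--135.

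\bibitem{CSS} S. Caracciolo, A. D. Sokal and A. Sportiello, Algebraic/combinatorial proofs of Cayley-type identities for derivatives of determinants and pfaffians, \emph{Adv. in Appl. Math.} 50 (2013), 474--594.

\bibitem{FMPPS} P. Facchi, A. Mariano, G. Parisi, S. Pascazio and A. Scardicchio, Moments of random permanents and hafnians: a replica approach, arXiv:2610.27872.

\bibitem{Fortet} R. Fortet, Random determinants, \emph{J. Research Nat. Bur. Standards} 47 (1951), 465--470.

\bibitem{NRR} H. Nyquist, S. O. Rice and J. Riordan, The distribution of random determinants, \emph{Quart. Appl. Math.} 12 (1954), 97--104.

\end{thebibliography}

\end{document}
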